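\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}

\title{Identification and efficient estimation of vaccine effectiveness from vaccination dates in test-negative design studies with unmeasured confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The test-negative design (TND) estimates vaccine effectiveness by comparing the vaccination histories of patients who test positive and negative. A causal interpretation usually requires no unmeasured confounding, or negative controls that reproduce the confounding. We show that the test dates and vaccination dates of the cases can be used instead. We let an unmeasured confounder of any dimension affect vaccination timing arbitrarily. It may also affect infection, healthcare-seeking behavior, and missing records through an unknown finite number of hidden epidemic curves. Under overlap, and for almost all such curves, effectiveness as a function of time since vaccination is nonparametrically identified if and only if some hidden vaccine uptake curve is not an exponential polynomial. No noncases, denominators, proxies, or instruments are needed. When each hidden group has its own effectiveness curve, the decomposition with the fewest groups is generically unique. For a common curve of H\"older smoothness $s$, we construct an estimator that selects the number of hidden epidemics and converges at rate $n^{-s/(2s+1)}$, which is the minimax rate even when the confounding is known. For $s>1/2$, a one-step estimator of average effectiveness is asymptotically linear and efficient.
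\end{abstract}

\noindent\textbf{Keywords:} test-negative design, vaccine effectiveness, unmeasured confounding, waning, case-only design, semiparametric efficiency

\section{Introduction}

The test-negative design (TND) is a standard tool for evaluating licensed vaccines \cite{jackson,sullivan}. It recruits symptomatic patients who come for testing and compares those who test positive (cases) with those who test negative (noncases). Andrews, van der Laan, and Gilbert \cite{andrews} recently gave an efficient TND estimator that adjusts flexibly for measured covariates and allows missing exposure data. Its causal interpretation assumes no unmeasured confounding, noncase exchangeability, and binary healthcare-seeking behavior, and it applies to the healthcare-seeking population. They list residual bias and generalizability among its limitations. Unmeasured differences between vaccinated and unvaccinated people are a long-standing concern about the design \cite{sullivan,lewnard}.

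Existing remedies rely on additional variables. Li et al.\ \cite{li} require a negative control exposure and a negative control outcome. Boyer et al.\ \cite{boyer} assume that confounding is equal for cases and noncases. Ashby et al.\ \cite{ashby} use a related bias equivalence assumption to identify effectiveness by time since vaccination. Le et al.\ \cite{le} require an instrument for the trend in exposure. The first days after vaccination can also serve as a bias indicator \cite{hitchings}.

Other methods use timing. The self-controlled case series removes time-constant confounding, but it needs vaccination histories after the event that the event did not alter \cite{farrington95}. Its extension to event-dependent exposures concerns transient risk periods \cite{farrington09}, whereas vaccine protection persists. Callaway and Tsyawo \cite{callaway} handle time-varying confounding with a latent factor model under staggered adoption, using pre-treatment outcomes for each treatment cohort. A TND has no such outcomes, because it does not record when an unvaccinated patient would later have been vaccinated. Finally, comparisons among vaccinated cases face the age-period-cohort problem \cite{clayton}, since test date equals vaccination date plus time since vaccination.

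A TND nevertheless contains information that these methods do not fully use. Each person who joins a vaccinated cohort leaves the unvaccinated pool and takes his or her unmeasured risk along. Suppose a first epidemic wave yields 100 cases among early vaccinees and 1,000 among the unvaccinated. A second wave yields 100 cases among the early vaccinees, 150 among people vaccinated between the waves, and 400 among the unvaccinated. If the vaccine effect and the confounding are constant over time, the early vaccinees show that the waves were equally intense. The later vaccinees would therefore have had $1{,}000-400=600$ cases without vaccination, and effectiveness is $1-150/600=75\%$. This is a multiplicative difference-in-differences calculation, close to arguments in \cite{farrington09,fuzzy}. It fails if protection wanes or if hidden subpopulations experience different epidemics.

In this work, we show that identification survives both complications. The waning curve, the hidden epidemic curves, the hidden uptake curves, and their number may all be unknown. Theorem \ref{thm:id} gives a necessary and sufficient condition for identification from the cases alone, for generic epidemic curves. Theorem \ref{thm:het} allows the hidden groups to modify the vaccine effect. Theorems \ref{thm:rate} and \ref{thm:eff} show that the unmeasured confounding does not slow the rate of estimation, and they provide efficient root-$n$ inference. To our knowledge, these are the first results that identify a nonparametric waning curve under time-varying unmeasured confounding without negative controls, instruments, or pre-treatment outcomes.

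\section{Estimands}

We first define the causal effectiveness curve and derive the distribution of the observed dates. We then give the identification results. All statements may be read within a stratum of measured covariates.

\subsection{Causal estimand and full data structure}

The vaccination campaign begins at time $0$ and the study ends at time $1$. Each member of a closed population has unmeasured characteristics $U$, with values in an arbitrary space, and a vaccination date $V\in[0,\infty]$. The variables $U$ and $V$ may be strongly dependent. Let $\lambda_v(t,u)$ be the mean rate at which individuals with $U=u$ would be enrolled as cases at time $t$ if they were vaccinated at time $v$, with the surrounding epidemic held fixed. Enrollment requires infection, symptoms, testing, and an available vaccination record. The value $v=\infty$ means no vaccination.

\begin{assumption}\label{a:ex}
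Consistency, latent exchangeability, and no anticipation\\
Given $U=u$ and $V=v$, cases are enrolled at mean rate $\lambda_v(t,u)$, and $\lambda_v(t,u)=\lambda_\infty(t,u)$ for $t<v$.
\end{assumption}

\begin{assumption}\label{a:eff}
The vaccine effect depends on time since vaccination\\
$\lambda_v(t,u)=\psi(t-v)\lambda_\infty(t,u)$ for $t\ge v$.
\end{assumption}

\begin{assumption}\label{a:rank}
Finitely many hidden epidemics\\
$\lambda_\infty(t,u)=\sum_{j=1}^k c_j(t)z_j(u)$ for unknown $k<\infty$ and unknown nonnegative functions $c_j,z_j$.
\end{assumption}

Our target is the causal rate ratio $\psi$, or equivalently the effectiveness curve $1-\psi(\ell)$, where $\ell$ is time since vaccination. Assumption \ref{a:eff} is the effect model of Ashby et al.\ \cite{ashby}, stated for mean rates. We relax it in Section \ref{s:het}. We do not assume that $\psi$ is known at any lag.

With $k=1$, Assumption \ref{a:rank} permits any confounding that is stable over time, including a continuous propensity to seek care. With $k>1$, hidden subpopulations can have unrelated epidemics and unrelated trends in testing and record completeness, and each can be heterogeneous internally. Some restriction is necessary. If $\lambda_\infty$ were unrestricted, we could take $U=V$ and absorb any $\psi$ into $\lambda_\infty$.

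\subsection{Observed test-negative design data}

For each case we observe $O=(T,V)$ if $V\le T$ and $O=(T,\infty)$ otherwise, where $T$ is the test date. Vaccination after the test is never used. Fix $\tau\in(1/2,1]$. We analyze vaccinated cases with $(T,V)\in\cH$ and unvaccinated cases with $T\in J$, where
\[
\cH=\{(t,v):1-\tau\le t\le1,\ 0\le v\le\tau,\ 0\le t-v\le\tau\},\qquad J=[1-\tau,\tau].
\]
When $\tau=1$, all cases are retained and $\cH$ is a triangle. When $\tau<1$, its three corners are trimmed. We write $\cH^\circ$ for the interior and $I_t=\{v:(t,v)\in\cH^\circ\}$.

Define the risk-weighted \emph{uptake curves} $w_j$ and \emph{unvaccinated pools} $W_j$ by
\[
w_j(v)\,dv=E[z_j(U)1(V\in dv)],\qquad W_j(t)=E[z_j(U)1(V>t)].
\]
Averaging the rates over $U$ shows that $O$ has density
\begin{equation}\label{e:model}
p_\eta(t,v)=\psi(t-v)\,c(t)^Tw(v),\qquad p_\eta(t,\infty)=c(t)^TW(t),\qquad W(t)=\zeta+\int_t^\tau w(v)\,dv.
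\end{equation}
Here $\eta=(\psi,c,w,\zeta)$, $\zeta=W(\tau)$, and the normalizing constant is absorbed into $c$. The dominating measure $\nu$ is Lebesgue measure on $\cH$ plus Lebesgue measure on $J\times\{\infty\}$. The last equation in \eqref{e:model} says that risk leaves the unvaccinated pool exactly when it enters a vaccinated cohort.

A \emph{parameter of order $k$} is any $\eta$ with $\zeta\in(0,\infty)^k$ and with continuous, strictly positive functions $\psi,w_1,\dots,w_k$ on $[0,\tau]$ and $c_1,\dots,c_k$ on $[1-\tau,1]$. We assume that the true $\eta$ is such a parameter.

\subsection{Identification of the causal effectiveness curve}

An \emph{exponential polynomial} is a solution of a nontrivial homogeneous linear differential equation with constant coefficients. Equivalently, it has the form $a^Te^{Xt}b$ for a square matrix $X$ and vectors $a,b$. We write $(g*f)(t)=\int_0^tg(t-v)f(v)\,dv$. A function of $(x,y)$ has \emph{finite rank} if it is a finite sum of products $f(x)g(y)$ of continuous functions.

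\begin{assumption}\label{a:overlap}
Overlap\\
The functions $w_1,\dots,w_k$ are linearly independent on every open subinterval of $[0,\tau]$.
\end{assumption}

\begin{assumption}\label{a:gen}
Generic epidemic curves
\begin{enumerate}
\item[(G1)] If $c(x+y)^T\xi(x,y)=0$ on an open rectangle and each entry of $\xi$ has finite rank, then $\xi=0$ there.
\item[(G2)] If $c^T\xi=0$ on $J$ and $\xi_j=e_j+g_j*w_j$ for exponential polynomials $e_j,g_j$, then $\xi=0$ on $J$.
\end{enumerate}
\end{assumption}

Both assumptions hold automatically when $k=1$. Assumption \ref{a:overlap} requires that the hidden epidemics be distinguishable among the vaccinated. Assumption \ref{a:gen} excludes exact functional coincidences, in the spirit of generic identifiability for latent structure models \cite{allman}. To make this precise, call a random, continuous, positive curve $c$ \emph{nondegenerate} if the ratios $\{c_j(t_i)/c_1(t_i):j\ge2,\ i\le N\}$ have a joint Lebesgue density for all distinct interior points $t_1,\dots,t_N$.

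\begin{proposition}\label{p:gen}
Almost all epidemic curves are generic

For any fixed $w$, a nondegenerate $c$ satisfies Assumption \ref{a:gen} with probability one.
\end{proposition}

For example, take any fixed curves and perturb their logarithms by independent, arbitrarily small, continuous Gaussian processes with strictly positive definite covariance kernels. The result is nondegenerate, whether the paths are rough or smooth.

\begin{theorem}\label{thm:id}
Identification of the causal effectiveness curve

Let $\eta$ be a parameter of order $k$ that satisfies Assumptions \ref{a:overlap} and \ref{a:gen}.
\begin{enumerate}
\item[(a)] Suppose some $w_j$ is not an exponential polynomial on $J$. If $\tilde\eta$ is a parameter of any finite order that satisfies Assumption \ref{a:overlap} and $p_{\tilde\eta}=p_\eta$, then $\tilde\psi=\psi$.
\item[(b)] If every $w_j$ is an exponential polynomial on $[0,\tau]$, then there is such an $\tilde\eta$ with $\tilde\psi\ne\psi$.
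\item[(c)] No parameter of order less than $k$ has density $p_\eta$. Every parameter of order $k$ with density $p_\eta$ has $\tilde\psi=\psi$, unless $k=1$ and $w/W$ equals a constant $\alpha$ on $J$. In that case the compatible curves are exactly
\[
\tilde\psi(\ell)=\rho^{-1}e^{-\alpha(\rho-1)\ell}\psi(\ell),\qquad \rho>0.
\]
\end{enumerate}
\end{theorem}

For $\tau=1$, parts (a) and (b) give a necessary and sufficient condition. The competing parameter need not be generic. Exponential polynomials are the uptake curves that time-homogeneous, finite-state Markov models produce. A single kink in one uptake curve, as might follow a change in supply or eligibility, is enough for part (a). Part (c) shows that $k$ is identified as the smallest order that fits the data, and that at this order only one exceptional case remains.

For $k=1$ and differentiable curves, the identification is explicit. Let $\alpha=w/W$ be the risk-weighted vaccination hazard. Then
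\[
R(t,v):=\frac{p_\eta(t,v)}{p_\eta(t,\infty)}=\psi(t-v)\,\alpha(v)\exp\Big\{\int_v^t\alpha\Big\}.
\]
The difference between the values of $(\partial_t+\partial_v)\log R$ at $(t,v)$ and $(t',v)$ is $\alpha(t)-\alpha(t')$. Also, $R(t,t)-R(t',t')=\psi(0)\{\alpha(t)-\alpha(t')\}$. If $\alpha$ is not constant, these two identities give $\psi(0)$, then $\alpha$, and then $\psi$.

\subsection{Identification with effect modification by hidden groups}\label{s:het}

The vaccine may work differently in different hidden groups. Replace Assumption \ref{a:eff} by $\lambda_v(t,u)=\sum_j\psi_j(t-v)c_j(t)z_j(u)$ for $t\ge v$, with each $\psi_j$ continuous and positive. Then
\begin{equation}\label{e:het}
p(t,v)=\sum_{j=1}^kc_j(t)\psi_j(t-v)w_j(v),\qquad p(t,\infty)=\sum_{j=1}^kc_j(t)W_j(t).
\end{equation}

\begin{assumption}\label{a:het}
Generic group-specific curves\\
Each of the vectors $c$, $w$, and $(\psi_1,\dots,\psi_k)$ has property (G1), and (G2) holds. For every $t$, the functions $v\mapsto\psi_j(t-v)w_j(v)$ are linearly independent on every open subinterval of $I_t$.
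\end{assumption}

\begin{theorem}\label{thm:het}
Identification of group-specific effectiveness curves

Suppose Assumption \ref{a:het} holds and no $w_j/W_j$ is constant on $J$. Then every representation \eqref{e:het} of $p$ with at most $k$ groups has exactly $k$ groups. After relabeling, it satisfies $\tilde\psi_j=\psi_j$ and $\tilde c_j(t)\tilde w_j(v)=c_j(t)w_j(v)$ for all $j$.

Assumption \ref{a:het} holds with probability one if $c$, $w$, and $(\psi_j)$ are independent and nondegenerate and the $\psi_j$ are continuously differentiable.
\end{theorem}

In particular, the minimal representation determines $c(t)^Tw(v)$, the incidence each vaccinated cohort would have had without vaccination, on the scale of $p$. It therefore determines the fraction of cases prevented among the vaccinated.

\subsection{Using the noncases}\label{s:non}

If vaccination changes care seeking, then $\psi$ includes that change. The noncases can remove it in two ways.

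First, suppose the case rate is multiplied by an arbitrary positive function $b$ of the current date and vaccination history, and the noncase rate is proportional to $b$. Up to a constant, the odds of being a case are then $\psi(t-v)E[\lambda_\infty(t,U)\mid V=v]$ among the vaccinated and $E[\lambda_\infty(t,U)\mid V>t]$ among the unvaccinated. Multiply these odds by the population density of $V$ and by $P(V>t)$, respectively, both of which coverage statistics provide. The result has the form \eqref{e:model}, so Theorem \ref{thm:id} applies. The usual TND model, in which noncases capture all of the bias, is the special case $k=1$, $z_1\equiv1$.

Second, suppose the noncases follow \eqref{e:model} with their own hidden epidemics, their own confounding, and a curve $\psi^{\mathrm{nc}}$. Theorem \ref{thm:id} then applies to each series separately. If vaccination does not affect other illnesses and changes care seeking by the same factor in both series, then $\psi/\psi^{\mathrm{nc}}$ is the effect on disease. This argument needs no relation between the confounding in the two series.

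\section{Semiparametric estimation and inference}

We now construct a plug-in estimator of $\psi$ under model \eqref{e:model} and debias it to obtain inference on average effectiveness. We observe independent cases $O_1,\dots,O_n$ and write $\mathbb P_n$ for their empirical distribution. The symbol $\|\cdot\|$ denotes an $L_2$ norm.

\subsection{Hidden epidemic model}

Fix $s>0$, $B>1$, and an integer $K$. Let $\Theta_m$ be the set of parameters of order $m$ for which $\psi$, $c_j$, and $w_j$ have H\"older-$s$ norm at most $B$ and are at least $1/B$, and $\zeta_j\in[1/B,B]$. For $\eta\in\Theta_m$, the function $p_\eta$ need not integrate to one.

\begin{condition}\label{c:smooth}
We have $\tau<1$. The parameter $\eta_0$ belongs to $\Theta_k$ for some $k\le K$, satisfies the bounds defining $\Theta_k$ strictly, and has $\int p_{\eta_0}\,d\nu=1$.
\end{condition}

\begin{condition}\label{c:id}
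The parameter $\eta_0$ satisfies Assumptions \ref{a:overlap} and \ref{a:gen} and is not the exceptional case of Theorem \ref{thm:id}(c).
\end{condition}

Trimming ensures that each test date, vaccination date, and lag is observed along a segment of $\cH$ whose length is bounded away from zero.

\subsection{Plug-in estimator}

Let $r_n=n^{-s/(2s+1)}$ and let $\Theta_{m,n}\subset\Theta_m$ be a minimal $r_n$-net in the supremum norm. Define the least squares criterion
\[
L_n(\eta)=\int p_\eta^2\,d\nu-2\,\mathbb P_np_\eta .
\]
Let $\hat\eta_m$ minimize $L_n$ over $\Theta_{m,n}$, and let $\hat k$ minimize $L_n(\hat\eta_m)+mr_n$ over $m\le K$. The plug-in estimator is $\hat\eta=\hat\eta_{\hat k}$, with first component $\hat\psi$.

\subsection{One-step estimation}

For a bounded weight $\omega$ with $\|\omega\|>0$, let $\theta(\eta)=\int_0^\tau\omega(\ell)\psi(\ell)\,d\ell$. If $\omega$ is a uniform density on a window of lags, then $1-\theta$ is the average effectiveness over that window.

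Let $\B=L_2(0,\tau)\times L_2(1-\tau,1)^k\times L_2(0,\tau)^k\times\R^k$, with elements $h=(h_\psi,h_c,h_w,h_\zeta)$, and put $h_W(t)=h_\zeta+\int_t^\tau h_w$. The derivative of $\eta\mapsto p_\eta$ is
\begin{align*}
(\dot p_\eta h)(t,v)&=h_\psi(t-v)\,c(t)^Tw(v)+\psi(t-v)\{h_c(t)^Tw(v)+c(t)^Th_w(v)\},\\
(\dot p_\eta h)(t,\infty)&=h_c(t)^TW(t)+c(t)^Th_W(t).
\end{align*}
Let $D_\eta$ be the function of the form $\dot p_\eta h/p_\eta$ that solves the linear equations
\begin{equation}\label{e:eif}
\int D_\eta\,(\dot p_\eta h')\,d\nu=\int\omega\,h'_\psi\qquad\text{for all }h'\in\B.
\end{equation}
There is at most one such function, and we set $D_\eta=0$ if there is none. We use sample splitting \cite{schick}. Compute $\hat\eta$ on one half of the data, and add to $\theta(\hat\eta)$ the mean of $D_{\hat\eta}(O_i)$ over the other half. Then exchange the halves and average the two results to obtain $\hat\theta$.

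\subsection{Asymptotic properties}

Let $\mathcal N_\delta=\{\eta\in\Theta_k:\int p_\eta\,d\nu=1,\ \|p_\eta-p_{\eta_0}\|\le\delta\}$.

\begin{theorem}\label{thm:rate}
Stability and minimax rate for the effectiveness curve

Under Conditions \ref{c:smooth} and \ref{c:id}, there are $\delta>0$ and $C<\infty$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] $\|\tilde\psi-\psi\|\le C\|p_{\tilde\eta}-p_\eta\|$ for all $\eta\in\mathcal N_\delta$ and $\tilde\eta\in\Theta_k$.
\item[(b)] For all $\eta\in\mathcal N_\delta$, we have $P_\eta(\hat k\ne k)\le e^{-nr_n^2}$ and $E_\eta\|\hat\psi-\psi\|^2\le Cr_n^2$.
\item[(c)] Every estimator of $\psi$ has maximum squared $L_2$ risk at least $r_n^2/C$ over $\mathcal N_\delta$. This remains true if $w$ and $\zeta$ are known and $c$ is known up to a constant factor.
\item[(d)] Suppose the data have a density $q$ with $|\log(q/p_\eta)|\le\varepsilon\le1$ for some $\eta\in\mathcal N_\delta$. Then the fit of order $k$ satisfies $E\|\hat\psi_k-\psi\|^2\le C(r_n^2+\varepsilon^2)$.
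\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:eff}
Efficient inference on average effectiveness

Under Conditions \ref{c:smooth} and \ref{c:id}, $\theta$ is pathwise differentiable at $\eta_0$ in the model of order $k$, with efficient influence function $D_{\eta_0}$. If $s>1/2$ and the data have density $p_{\eta_0}$, then
\[
\sqrt n\{\hat\theta-\theta(\eta_0)\}=\sqrt n\,\mathbb P_nD_{\eta_0}+o_P(1)\longrightarrow_d N\big(0,E[D_{\eta_0}(O)^2]\big).
\]
The cross-fitted mean of $D_{\hat\eta}(O_i)^2$ is consistent for the variance.
\end{theorem}

The members of $\mathcal N_\delta$ need not be generic, so Theorem \ref{thm:rate}(a) extends identification at order $k$ to a whole neighborhood. Part (d) covers small violations of the model. For example, suppose only first episodes are counted, Assumptions \ref{a:ex}--\ref{a:rank} hold for hazards, and every individual's cumulative hazard is at most $\varepsilon$. Depletion of susceptibles then multiplies each rate by a factor in $[e^{-\varepsilon},1]$, and part (d) applies.

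\section{Discussion}

We showed that the dates recorded for the cases in a TND can identify the whole vaccine effectiveness curve under unmeasured confounding that varies over time. The curve can be estimated at the rate available when the confounding is known, and its averages admit efficient root-$n$ inference. Healthcare-seeking behavior may be continuous, and missing records may depend on unmeasured characteristics. The case-only analysis and the usual TND analysis rest on different assumptions, so each provides a check on the other.

The approach has limitations. It needs vaccination dates and a period in which vaccination and transmission overlap. It assumes a closed population and an effect that does not change with calendar time, so variants with different immune escape should be analyzed separately. Differential depletion of susceptibles is controlled only approximately, through Theorem \ref{thm:rate}(d), whereas Ashby et al.\ \cite{ashby} remove it under bias equivalence. Our approach is therefore best suited to outcomes with low cumulative risk.

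The constants in Theorems \ref{thm:rate} and \ref{thm:eff} depend on $\eta_0$. They may be large when hidden epidemics are nearly proportional or the vaccination hazard is nearly constant, and we claim no uniformity over such parameters. The net estimator establishes what is statistically attainable, but it is not a practical algorithm, and we have not studied finite sample performance. For group-specific effects we proved identification only. Extensions to multiple doses and to immune markers remain open.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Proposition \ref{p:gen} proof and a separation lemma}

\begin{lemma}\label{l:dim}
Let $c$ be nondegenerate, let $t_1,\dots,t_N$ be distinct interior points, and let $\xi_1,\dots,\xi_N$ be continuously differentiable maps from an open subset of $\R^d$ to $\R^k$, with $d<N$. With probability one, there is no $\vartheta$ such that $\xi_i(\vartheta)\ne0$ and $c(t_i)^T\xi_i(\vartheta)=0$ for all $i$.
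\end{lemma}

\begin{proof}
The case $k=1$ follows from $c>0$. For $k\ge2$, put $x_{ij}=c_j(t_i)/c_1(t_i)$. If such a $\vartheta$ exists, then for each $i$ there is a $j_i\ge2$ with $\xi_{ij_i}(\vartheta)\ne0$. The $i$th equation expresses $x_{ij_i}$ as a continuously differentiable function of $\vartheta$ and the other $k-2$ ratios at $t_i$. Hence $(x_{ij})\in\R^{N(k-1)}$ lies in one of finitely many continuously differentiable images of open sets of dimension $d+N(k-2)<N(k-1)$. These images are Lebesgue null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gen}]
Suppose (G1) fails for some $\xi$ whose entries are sums of at most $m$ products. Then $\xi$ is nowhere zero on a smaller rectangle. Take $N>2km$ and a rational grid $\{(x_a,y_b):a,b\le N\}$ in that rectangle whose $N^2$ sums $x_a+y_b$ are distinct. The values of $\xi$ on the grid are fixed polynomials in the $2kmN<N^2$ values of its factors. By Lemma \ref{l:dim}, this event has probability zero for each $m$ and each grid, and there are countably many choices.

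For (G2), fix a bound on the matrix sizes in the representations $a^Te^{Xt}b$ of the $e_j$ and $g_j$. Each $\xi(t)$ is then a smooth function of a vector $\vartheta\in\R^d$. If $\xi$ is not identically zero on $J$, it is nonzero at $d+1$ rational interior points. Lemma \ref{l:dim} and a countable union finish the proof.
\end{proof}

The next lemma separates the hidden epidemics, although only one mixture of them is observed at each date.

\begin{lemma}\label{l:sep}
Let $c$ satisfy (G1). Let $F$ and $G$ be vector-valued functions on an open rectangle $A\times I$ whose entries are finite sums of products $f(t-v)g(v)$ of continuous functions. Suppose that for each $t\in A$, the function $c(t)^TF(t,\cdot)$ lies in the span of the entries of $G(t,\cdot)$. Let $A'$ be the nonempty open set of $t$ at which this span has maximal dimension. Then
\[
F(t,\cdot)=M(t)G(t,\cdot),\qquad t\in A',
\]
for matrices $M(t)$ that can be chosen continuously near each point of $A'$. If $G$ does not depend on $t$, then $A'=A$.
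\end{lemma}

\begin{proof}
Fix $t_0\in A'$. Discard entries of $G$ until the remaining $m$ form a basis of the span at $t_0$. By continuity and maximality, they form a basis for all $t$ near $t_0$. For $v_0,\dots,v_m\in I$ and $(x,y)$ near $(t_0,0)$, define
\[
\xi_j(x,y)=\det\big[F_j(x+y,v_i+y),\ G(x+y,v_i+y)^T\big]_{i=0}^m .
\]
Every matrix entry is a sum of terms $f(x-v_i)g(v_i+y)$, so $\xi_j$ has finite rank. Linearity of the determinant in its first column gives $c(x+y)^T\xi(x,y)=0$. By (G1), $\xi(t_0,0)=0$. Now choose $v_1,\dots,v_m$ so that $[G(t_0,v_i)]_{i=1}^m$ is invertible, and let $v_0$ vary. This shows that each $F_j(t_0,\cdot)$ is in the span. Evaluation at $v_1,\dots,v_m$ gives coefficients that are continuous near $t_0$.
\end{proof}

\subsection{Theorem \ref{thm:id} proof}

\begin{proof}
Let $\tilde\eta$ have order $\tilde k$ and satisfy $p_{\tilde\eta}=p_\eta$. Assume either that $\tilde w$ satisfies Assumption \ref{a:overlap} or that $\tilde k\le k$. Put $g=\psi/\tilde\psi>0$. Then
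\begin{equation}\label{e:two}
g(t-v)\,c(t)^Tw(v)=\tilde c(t)^T\tilde w(v)\ \text{ on }\cH,\qquad c^TW=\tilde c^T\tilde W\ \text{ on }J.
\end{equation}

\emph{Step 1: separation.} On any open rectangle in $\cH^\circ$, apply Lemma \ref{l:sep} with $F=g(t-v)w(v)$ and $G=\tilde w(v)$. This gives
\begin{equation}\label{e:M}
g(t-v)w(v)=M(t)\tilde w(v).
\end{equation}
By Assumption \ref{a:overlap}, $M(t)$ has rank $k$, so $\tilde k\ge k$. If $\tilde k=k$, then $M(t)$ is invertible and $\tilde w$ inherits Assumption \ref{a:overlap} from $w$. Thus $\tilde w$ satisfies that assumption in either case. It follows that $M(t)$ is unique and agrees on overlapping rectangles. Hence \eqref{e:M} holds throughout $\cH^\circ$, and \eqref{e:two} gives $\tilde c(t)=M(t)^Tc(t)$.

\emph{Step 2: $g$ and $M$ are exponential polynomials.} We use the standard argument for the Levi-Civita equation \cite{levi}. On a rectangle $A\times I$, the first row of \eqref{e:M} puts all the translates $g(t-\cdot)$ in the finite-dimensional space spanned by the $\tilde w_i/w_1$. This space is closed in the distributions on $I$. Taking difference quotients in $t$ shows that it contains every distributional derivative $g^{(r)}(t-\cdot)$. These derivatives are linearly dependent, so $g$ locally solves a linear equation with constant coefficients. By analyticity, $g$ is a single exponential polynomial on $(0,\tau)$, and we extend it to $\R$.

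Write $g(t-v)=\sum_{r=1}^ma_r(t)b_r(v)$ with linearly independent exponential polynomials $a_r$. On $A\times I$, evaluate \eqref{e:M} at points $t_1,\dots,t_m$ for which $[a_r(t_i)]$ is invertible. This yields constant matrices $M_r$ with $b_rw=M_r\tilde w$ on $I$. They are unique, so they do not depend on $I$. Therefore $M(t)=\sum_ra_r(t)M_r$, and \eqref{e:M} holds for all $t\in\R$ and $v\in[0,\tau]$.

\emph{Step 3: the unvaccinated cases.} Integrating \eqref{e:M} over $v\in[0,t]$ gives
\begin{equation}\label{e:pool}
W(t)-M(t)\tilde W(t)=W(0)-M(t)\tilde W(0)+\{(g-1)*w\}(t).
\end{equation}
By \eqref{e:two} and $\tilde c=M^Tc$, the left side is orthogonal to $c(t)$ on $J$. By (G2), both sides vanish on $J$.

\emph{Step 4: part (a).} Suppose $\varphi=g-1$ is not identically zero. Choose a nonzero polynomial $P$ with $P(\partial)\varphi=0$, and let $\varphi_+=\varphi1_{[0,\infty)}$. The distribution $P(\partial)\varphi_+$ is supported at the origin, so it equals $Q(\partial)\delta_0$ for a polynomial $Q$. We have $Q\ne0$, since a solution of $P(\partial)f=0$ that vanishes on a half-line vanishes everywhere. Convolving with $w_j$ gives
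\[
Q(\partial)w_j=P(\partial)(\varphi*w_j)
\]
as distributions on the interior of $J$. By Step 3, the right side is an exponential polynomial. Every $w_j$ therefore solves a nontrivial homogeneous equation with constant coefficients on $J$. This contradicts the hypothesis of (a), so $g\equiv1$.

\emph{Step 5: part (c).} Step 1 excludes $\tilde k<k$, so let $\tilde k=k$. For $v\in I_t\cap I_{t'}$, equation \eqref{e:M} gives
\[
M(t)M(t')^{-1}w(v)=\frac{g(t-v)}{g(t'-v)}\,w(v).
\]
The ratio is an eigenvalue of a fixed matrix and is continuous in $v$, so it is constant in $v$. Thus $(\log g)'$ is constant, and $g(\ell)=\rho e^{\kappa\ell}$ with $\rho>0$. Then $M'=\kappa M$ and $M(t)\tilde w(t)=\rho w(t)$. Differentiating $W=M\tilde W$ gives
\begin{equation}\label{e:haz}
(\rho-1)w=\kappa W\quad\text{on }J.
\end{equation}
If $\rho=1$, then $\kappa=0$, so $g\equiv1$ and $M$ is constant. In that case
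\begin{equation}\label{e:gauge}
\eta=M\cdot\tilde\eta:=(\tilde\psi,\ M^{-T}\tilde c,\ M\tilde w,\ M\tilde\zeta).
\end{equation}
If $\rho\ne1$, then every $w_j/W_j$ equals $\alpha=\kappa/(\rho-1)$ on $J$. All the $w_j$ are then proportional to $e^{-\alpha t}$ there, so $k=1$, and $\tilde\psi$ has the stated form.

Conversely, suppose $k=1$ and $w=\alpha W$ on $J$. Given $\rho>0$, put $\kappa=\alpha(\rho-1)$ and
\[
\tilde\psi=\rho^{-1}e^{-\kappa\ell}\psi,\qquad\tilde c=e^{\kappa t}c,\qquad\tilde w=\rho e^{-\kappa v}w,\qquad\tilde\zeta=e^{-\kappa\tau}\zeta.
\]
Differentiation shows that $\tilde W=e^{-\kappa t}W$ on $J$. Hence $p_{\tilde\eta}=p_\eta$.

\emph{Step 6: part (b).} Let $\mathcal Q$ be the finite-dimensional space spanned by the $w_j$ and all their derivatives. Take $m>k\dim\mathcal Q$ and $\kappa_r=r\Delta$ for $r=0,\dots,m$, where $\Delta$ exceeds twice the modulus of every exponent occurring in $w$. The functions $u_{jr}(v)=e^{-\kappa_rv}w_j(v)$ are linearly independent, because different values of $r$ involve disjoint sets of exponents. For $r\ge1$, the operator $\partial-\kappa_r$ is invertible on $\mathcal Q$. Therefore
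\[
e^{\kappa_rt}\int_0^tu_{jr}=d_{jr}e^{\kappa_rt}+q_{jr}(t)
\]
for some $d_{jr}\in\R$ and $q_{jr}\in\mathcal Q$. Since $m>k\dim\mathcal Q$, there is a nonzero $\beta\in\R^m$ with $\sum_{r\ge1}\beta_rq_{jr}=0$ for all $j$. Set $\varphi(\ell)=\sum_{r\ge1}\beta_re^{\kappa_r\ell}$ and $\bar u_{jr}(t)=d_{jr}-\int_0^tu_{jr}$. Then
\[
\sum_{r\ge1}\beta_re^{\kappa_rt}u_{jr}(v)=\varphi(t-v)w_j(v),\qquad\sum_{r\ge1}\beta_re^{\kappa_rt}\bar u_{jr}(t)=0.
\]
For small $\epsilon>0$, define
\[
\tilde w_{jr}=w_j+\epsilon u_{jr}\ \ (r\ge1),\qquad\tilde w_{j0}=w_j-\epsilon\sum_{r\ge1}u_{jr}.
\]
Define $\tilde W_{jr}$ by the same formulas with $W_j,\bar u_{jr}$ in place of $w_j,u_{jr}$, so that $\tilde W_{jr}'=-\tilde w_{jr}$. Let $\tilde c_{jr}=c_jx_r$, where the $x_r(t)$ solve $\sum_{r=0}^mx_r=1$ and $x_r-x_0=\epsilon\beta_re^{\kappa_rt}$ for $r\ge1$. Then
\[
\sum_r\tilde c_{jr}(t)\tilde w_{jr}(v)=\{1+\epsilon^2\varphi(t-v)\}c_j(t)w_j(v),\qquad\sum_r\tilde c_{jr}\tilde W_{jr}=c_jW_j .
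\]
Thus $\tilde\psi=\psi/(1+\epsilon^2\varphi)\ne\psi$ gives the same density. All components are positive when $\epsilon$ is small. The $\tilde w_{jr}$ span the same space as the $u_{jr}$ and are analytic, so they satisfy Assumption \ref{a:overlap}.
\end{proof}

\subsection{Theorem \ref{thm:het} proof}

\begin{proof}
Let $S(t,v)$ be the vector with entries $c_j(t)\psi_j(t-v)w_j(v)$, and define $\tilde S$ similarly for a representation with $\tilde k\le k$ groups. Both vectors sum to $p$.

On a rectangle $A\times I\subset\cH^\circ$, apply Lemma \ref{l:sep} with $F_j=\psi_jw_j$ and $G_i=\tilde\psi_i\tilde w_i$. The $F_j(t,\cdot)$ are linearly independent. Hence $\tilde k=k$, and $S(t,\cdot)$ and $\tilde S(t,\cdot)$ span the same space on $I$ for some $t\in A$. Since $A$ can be shrunk, this holds for a dense set of $t$. The entries of $S(t,\cdot)$ are independent for every $t$, so the coefficients extend continuously to all $t$ and are unique. We obtain a continuous matrix function $\Pi$ with
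\[
\tilde S(t,v)=\Pi(t)S(t,v)\quad\text{on }\cH^\circ .
\]

Now exchange the roles of $t$ and $v$ in Lemma \ref{l:sep}, using (G1) for $w$. Every rectangle contains a smaller one on which $S=\Gamma(v)\tilde S$ with $\Gamma$ continuous. There, for each $i$,
\[
\sum_j\psi_j(t-v)\,\{\Id-\Gamma(v)\Pi(t)\}_{ij}\,c_j(t)w_j(v)=0.
\]
The coefficients of the $\psi_j$ have finite rank in $(t,-v)$. Property (G1) for $(\psi_j)$ gives $\Gamma(v)\Pi(t)=\Id$, so $\Pi$ is constant and invertible on the smaller rectangle.

On that rectangle, fix $i$ and apply Lemma \ref{l:sep} with $F_j=\Pi_{ij}\psi_jw_j$ and the single function $G=\tilde\psi_i\tilde w_i$. Every $F_j(t,\cdot)$ is a multiple of $G(t,\cdot)$, so each row of $\Pi$ has exactly one nonzero entry. The columns of $\Pi$ sum to one, because $S$ and $\tilde S$ have the same sum. Thus $\Pi(t)$ is a permutation matrix for a dense set of $t$. By continuity it is a constant permutation, and we may relabel so that $\tilde S=S$.

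Put $g_j=\psi_j/\tilde\psi_j$ and $M_j=\tilde c_j/c_j$. Each group now satisfies the scalar version of \eqref{e:M}. As in Steps 2 and 5 of the preceding proof, $g_j(\ell)=\rho_je^{\kappa_j\ell}$ and $M_j'=\kappa_jM_j$. Equation \eqref{e:pool} holds for each $j$, and $\sum_jc_j(W_j-M_j\tilde W_j)=0$ on $J$. By (G2), $W_j=M_j\tilde W_j$. Differentiating gives $(\rho_j-1)w_j=\kappa_jW_j$. Since $w_j/W_j$ is not constant, $\rho_j=1$ and $\kappa_j=0$. Hence $\tilde\psi_j=\psi_j$, and $\tilde S=S$ gives $\tilde c_j\tilde w_j=c_jw_j$.

For the last assertion, Proposition \ref{p:gen} gives (G1) for all three vectors and gives (G2). If the linear independence fails, then $\sum_ja_j\psi_j(t-v_i)w_j(v_i)=0$ for some $t$, some $a\ne0$, and $k+2$ distinct rational points $v_i$. Condition on $(\psi_j)$ and apply Lemma \ref{l:dim} to $w$ with $\vartheta=(t,a)\in\R^{k+1}$. This event has probability zero.
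\end{proof}

\subsection{Stability of the model}

From here on, Conditions \ref{c:smooth} and \ref{c:id} hold, and $C$ denotes a constant that may change between occurrences. Let $w_0$ be the uptake vector of $\eta_0$. Put $\Sigma=\int_0^\tau w_0w_0^T$ and $\B_0=\{h\in\B:\int_0^\tau h_ww_0^T=0\}$. Restricting to $\B_0$ removes the change of basis in \eqref{e:gauge}.

\begin{lemma}\label{l:lin}
$\|h\|\le C\|\dot p_{\eta_0}h\|$ for all $h\in\B_0$.
\end{lemma}

\begin{proof}
Write $\eta_0=(\psi,c,w,\zeta)$, $\dot p=\dot p_{\eta_0}$, and $\gamma=h_\psi/\psi$. On $\cH$,
\[
\frac{\dot ph}{\psi(t-v)}=\gamma(t-v)\,c(t)^Tw(v)+h_c(t)^Tw(v)+c(t)^Th_w(v)=:\mathcal A_1\gamma+\mathcal A_2h_c+\mathcal A_3h_w .
\]
We first reduce the claim to injectivity, by the compactness argument that is familiar for additive models \cite{bkrw}.

Every section of $\cH$ with one of $t-v$, $t$, or $v$ held fixed is an interval of length at least $\min(2\tau-1,1-\tau)>0$. The entries of $w$ are independent on every interval. So are those of $c$, by (G1) with constant $\xi$. Hence each $\mathcal A_i^*\mathcal A_i$ is multiplication by a continuous, uniformly positive definite matrix function. Any two of $t-v$, $t$, and $v$ are coordinates on $\cH$ with unit Jacobian. For $i\ne j$, the operator $\mathcal A_i^*\mathcal A_j$ is therefore an integral operator with bounded kernel, and it is compact. It also maps $L_2$ into the continuous functions, because its kernel is continuous on a polygon whose sections vary continuously. Expanding the squared norm of the display gives
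\[
\|h\|^2\le C\|\dot ph\|^2+\langle\mathcal Kh,h\rangle
\]
for a compact operator $\mathcal K$, which includes the projection onto $h_\zeta$.

If the lemma were false, there would be unit vectors $h_n\in\B_0$ with $\dot ph_n\to0$. A weak subsequential limit $h\in\B_0$ would satisfy $\dot ph=0$ and $\langle\mathcal Kh,h\rangle\ge1$. It therefore suffices to show that $\dot ph=0$ and $h\in\B_0$ imply $h=0$.

Suppose $\dot ph=0$. Applying each $\mathcal A_i^*$ shows that $\gamma$, $h_c$, and $h_w$ have continuous versions. Lemma \ref{l:sep}, with $F=\gamma(t-v)w(v)+h_w(v)$ and $G=w$, gives unique matrices $N(t)$ such that
\[
\gamma(t-v)w(v)+h_w(v)=N(t)w(v)\ \text{ on }\cH^\circ,\qquad h_c(t)=-N(t)^Tc(t).
\]
The difference $\gamma(t-v)-\gamma(t'-v)$ is an eigenvalue of $N(t)-N(t')$, so it is constant in $v$ on $I_t\cap I_{t'}$. Thus the second differences of $\gamma$ vanish locally, and $\gamma(\ell)=a+\kappa\ell$. By Assumption \ref{a:overlap}, $N(t)=N_0+\kappa t\,\Id$ for a constant matrix $N_0$. Integration over $v\in[0,t]$ gives
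\[
h_W(t)-N(t)W(t)=h_W(0)-N(t)W(0)+(\gamma*w)(t).
\]
The left side is orthogonal to $c(t)$ on $J$, because $(\dot ph)(t,\infty)=0$. By (G2) it vanishes there. Differentiating gives $aw=\kappa W$ on $J$. As in \eqref{e:haz}, Condition \ref{c:id} forces $a=\kappa=0$. Hence $h=(0,-N_0^Tc,N_0w,N_0\zeta)$. Finally, $h\in\B_0$ gives $N_0\Sigma=0$, so $h=0$.
\end{proof}

When $\int ww_0^T$ is invertible, define $\eta^\sharp=M\cdot\eta$ with $M=\Sigma(\int ww_0^T)^{-1}$, using the notation of \eqref{e:gauge}. This change of basis preserves $\psi$ and $p_\eta$, and $\eta^\sharp-\eta_0\in\B_0$.

\begin{lemma}\label{l:stab}
If $\eta\in\Theta_k$ and $\|p_\eta-p_{\eta_0}\|\to0$, then $\eta^\sharp$ is eventually defined and $\|\eta^\sharp-\eta_0\|_\infty\to0$. Moreover, there is a $\delta>0$ with the following properties. Every $\eta\in\Theta_m$ with $m<k$ has $\|p_\eta-p_{\eta_0}\|>2\delta$. If $\eta,\tilde\eta\in\Theta_k$ and both $p_\eta$ and $p_{\tilde\eta}$ are within $2\delta$ of $p_{\eta_0}$, then
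\begin{equation}\label{e:stab}
\|\tilde\eta^\sharp-\eta^\sharp\|\le C\|p_{\tilde\eta}-p_\eta\|.
\end{equation}
\end{lemma}

\begin{proof}
Each $\Theta_m$ is compact in the supremum norm, and $\eta\mapsto p_\eta$ is continuous. The separation from lower orders follows from Theorem \ref{thm:id}(c). If $p_\eta\to p_{\eta_0}$ in $\Theta_k$, then every limit point of $\eta$ has the form $M\cdot\eta_0$, by \eqref{e:gauge}. The map $\eta\mapsto\eta^\sharp$ is continuous at such a point and takes the value $\eta_0$ there. This proves the first assertion.

For \eqref{e:stab}, let $h=\tilde\eta^\sharp-\eta^\sharp\in\B_0$. Then $p_{\tilde\eta}-p_\eta=\int_0^1\dot p_{\eta^\sharp+xh}\,h\,dx$. On uniformly bounded sets, the formula for $\dot p$ gives $\|\dot p_{\eta'}-\dot p_{\eta_0}\|_{\mathrm{op}}\le C\|\eta'-\eta_0\|_\infty$. By the first assertion, this is as small as we wish along the segment when $\delta$ is small. Lemma \ref{l:lin} now gives \eqref{e:stab}.
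\end{proof}

\subsection{Theorem \ref{thm:rate} proof}

\begin{proof}
Take $\delta$ from Lemma \ref{l:stab}. If $\|p_{\tilde\eta}-p_\eta\|\le\delta$, part (a) follows from \eqref{e:stab}. Otherwise it follows from $\|\tilde\psi-\psi\|\le B$.

Let $q$ be as in (d), with distribution $Q$. Choose $\eta^*\in\Theta_{k,n}$ within $r_n$ of $\eta$, so that $\|p_{\eta^*}-q\|\le C(r_n+\varepsilon)$. A H\"older-$s$ ball on an interval has supremum-norm metric entropy $O(r^{-1/s})$ at radius $r$ \cite[Theorem 2.7.1]{vw}. The union of the $K$ nets therefore has log-cardinality at most $Cnr_n^2$. The density $q$ and all candidate functions are uniformly bounded. By Bernstein's inequality and a union bound, with probability at least $1-e^{-x}$, every $\eta'$ in the nets satisfies
\[
2|(\mathbb P_n-Q)(p_{\eta'}-p_{\eta^*})|\le\tfrac14\|p_{\eta'}-p_{\eta^*}\|^2+C(r_n^2+x/n).
\]
On this event,
\begin{align}
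L_n(\eta')-L_n(\eta^*)&=\|p_{\eta'}-q\|^2-\|p_{\eta^*}-q\|^2-2(\mathbb P_n-Q)(p_{\eta'}-p_{\eta^*})\nonumber\\
&\ge\tfrac12\|p_{\eta'}-q\|^2-C(r_n^2+\varepsilon^2+x/n).\label{e:oracle}
\end{align}
For $\eta'=\hat\eta_k$ the left side is nonpositive. Integrating over $x$ gives
\begin{equation}\label{e:dens}
E\|p_{\hat\eta_k}-p_\eta\|^2\le C(r_n^2+\varepsilon^2).
\end{equation}
Together with (a), this proves (d).

For (b), take $\varepsilon=0$ and $x=nr_n^2$ in \eqref{e:oracle}. The penalized criterion at order $m>k$ exceeds that at order $k$ by at least $r_n-Cr_n^2$. At order $m<k$ it does so by at least $\delta^2/2-Cr_n^2-Kr_n$. Both quantities are positive for large $n$, so $P_\eta(\hat k\ne k)\le e^{-nr_n^2}$. The risk bound follows from (d), because $\hat\psi$ is bounded.

For (c), let $\phi$ be a nonzero smooth function supported in $(0,1)$, and let $N=\lceil n^{1/(2s+1)}\rceil$. For $\sigma\in\{0,1\}^N$, put
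\[
\psi_\sigma(\ell)=\psi_0(\ell)+aN^{-s}\sum_{i=1}^N\sigma_i\,\phi(N\ell/\tau-i+1).
\]
Keep the other components of $\eta_0$, rescaling $c$ so that the density integrates to one. For small fixed $a>0$ and large $n$, these parameters lie in $\mathcal N_\delta$. Changing one coordinate of $\sigma$ changes $\psi_\sigma$ by a squared distance proportional to $a^2N^{-2s-1}$. It changes the normalizing constant by $O(aN^{-s-1})$. The densities are bounded below, so the Kullback--Leibler divergence between the two $n$-sample distributions is at most $Cna^2N^{-2s-1}\le Ca^2$. Assouad's lemma \cite[Theorem 2.12]{tsybakov} bounds the maximum risk below by a positive multiple of $N\cdot N^{-2s-1}$, which has order $r_n^2$.
\end{proof}

\subsection{Theorem \ref{thm:eff} proof}

\begin{proof}
Equation \eqref{e:eif} is invariant under the change of basis \eqref{e:gauge}, so $D_\eta=D_{\eta^\sharp}$. We may therefore assume that $\eta=\eta^\sharp$ is uniformly close to $\eta_0$. Every $h\in\B$ is the sum of an element of $\B_0$ and the direction $(0,-N^Tc,Nw,N\zeta)$, where $N=(\int h_ww_0^T)\Sigma^{-1}$. Both sides of \eqref{e:eif} vanish in that direction. On $\B_0$, the bilinear form
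\[
(h,h')\mapsto\int\frac{(\dot p_\eta h)(\dot p_\eta h')}{p_\eta}\,d\nu
\]
is bounded, and it is continuous in operator norm as $\eta$ varies in the supremum norm. It is coercive near $\eta_0$ by Lemma \ref{l:lin}. The Riesz representation theorem shows that \eqref{e:eif} has a solution, and that $\|D_\eta-D_{\eta_0}\|\to0$ as $\|\eta-\eta_0\|_\infty\to0$. Taking $h'=(0,c,0,0)$ gives $\int D_\eta p_\eta\,d\nu=0$.

For smooth $h$, consider the path $\eta_0+\epsilon h$, with $c$ rescaled to give a probability density. It stays in $\Theta_k$ for small $\epsilon$ and has score $\dot p_{\eta_0}h/p_{\eta_0}-\int\dot p_{\eta_0}h\,d\nu$. By \eqref{e:eif}, the derivative of $\theta$ along the path is the covariance of this score with $D_{\eta_0}$. Smooth directions are dense in $\B$, so $D_{\eta_0}$ lies in the closure of these scores. It is therefore the efficient influence function \cite[Section 25.3]{vdv}.

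For uniformly bounded $\eta$ and $\eta'$, we claim that
\begin{equation}\label{e:rem}
\|p_{\eta'}-p_\eta-\dot p_\eta(\eta'-\eta)\|\le C\|\eta'-\eta\|^2 .
\end{equation}
Let $h=\eta'-\eta$. On $\cH$, each remainder term is a bounded function times two components of $h$ that depend on different variables among $t$, $v$, and $t-v$. By Fubini's theorem, the $L_2$ norm of their product is at most the product of their $L_2$ norms. On $J$, the remainder is $h_c^Th_W$, and $\|h_W\|_\infty\le C\|h\|$. This proves \eqref{e:rem}.

Now let $\hat\eta$ be the estimator from one half of the data. With probability tending to one it has order $k$, and we may replace it by $\hat\eta^\sharp$. By \eqref{e:dens} and Lemma \ref{l:stab}, $\|\hat\eta-\eta_0\|_\infty=o_P(1)$ and $\|\hat\eta-\eta_0\|=O_P(r_n)$. Using \eqref{e:eif}, the identity $\int D_{\hat\eta}p_{\hat\eta}\,d\nu=0$, and \eqref{e:rem}, we obtain
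\[
\theta(\hat\eta)-\theta(\eta_0)+\int D_{\hat\eta}\,p_{\eta_0}\,d\nu=\int D_{\hat\eta}\{p_{\eta_0}-p_{\hat\eta}-\dot p_{\hat\eta}(\eta_0-\hat\eta)\}\,d\nu=O_P(r_n^2).
\]
This is $o_P(n^{-1/2})$ when $s>1/2$. Conditionally on the training half, the centered mean of $D_{\hat\eta}-D_{\eta_0}$ over the other half has variance at most $C\|D_{\hat\eta}-D_{\eta_0}\|^2/n=o_P(1/n)$. Averaging over the two splits gives the asserted expansion, and the central limit theorem gives the limit distribution. Finally, by the conditional Markov inequality, the held-out mean of $(D_{\hat\eta}-D_{\eta_0})^2$ is $o_P(1)$. The law of large numbers then gives consistency of the variance estimator.
\end{proof}

\begin{thebibliography}{99}
\bibitem{jackson} Jackson ML, Nelson JC. The test-negative design for estimating influenza vaccine effectiveness. Vaccine. 2013;31:2165--8.
\bibitem{sullivan} Sullivan SG, Tchetgen Tchetgen EJ, Cowling BJ. Theoretical basis of the test-negative study design for assessment of influenza vaccine effectiveness. Am J Epidemiol. 2016;184:345--53.
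\bibitem{andrews} Andrews LIB, van der Laan L, Gilbert PB. Targeted maximum likelihood estimation of vaccine effectiveness and immune correlates in test-negative design studies with missing data. arXiv:2605.21793; 2026.
\bibitem{lewnard} Lewnard JA, Tedijanto C, Cowling BJ, Lipsitch M. Measurement of vaccine direct effects under the test-negative design. Am J Epidemiol. 2018;187:2686--97.
\bibitem{li} Li KQ, Shi X, Miao W, Tchetgen Tchetgen E. Double negative control inference in test-negative design studies of vaccine effectiveness. J Am Stat Assoc. 2024;119:1859--70.
\bibitem{boyer} Boyer CB, Li KQ, Shi X, Tchetgen Tchetgen EJ. Identification and estimation of vaccine effectiveness in the test-negative design under equi-confounding. arXiv:2504.20360; 2025.
\bibitem{ashby} Ashby E, Follmann D, Janes H, Gilbert PB, Ye T, Baden LR, El Sahly HM, Zhang B. Debiasing hazard-based, time-varying vaccine effects using vaccine-irrelevant infections: an observational extension of a pivotal Phase 3 COVID-19 vaccine efficacy trial. arXiv:2511.15099; 2025.
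\bibitem{le} Le TTK, Sbidian E, Vo TT. Instrumented difference-in-differences under case-control sampling. arXiv:2607.02327; 2026.
\bibitem{hitchings} Hitchings MDT, Lewnard JA, Dean NE, et al. Use of recently vaccinated individuals to detect bias in test-negative case-control studies of COVID-19 vaccine effectiveness. Epidemiology. 2022;33:450--6.
\bibitem{farrington95} Farrington CP. Relative incidence estimation from case series for vaccine safety evaluation. Biometrics. 1995;51:228--35.
\bibitem{farrington09} Farrington CP, Whitaker HJ, Hocine MN. Case series analysis for censored, perturbed, or curtailed post-event exposures. Biostatistics. 2009;10:3--16.
\bibitem{callaway} Callaway B, Tsyawo ES. Treatment effects in staggered adoption designs with non-parallel trends. arXiv:2308.02899; 2023.
\bibitem{clayton} Clayton D, Schifflers E. Models for temporal variation in cancer rates. II: Age-period-cohort models. Stat Med. 1987;6:469--81.
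\bibitem{fuzzy} de Chaisemartin C, D'Haultf{\oe}uille X. Fuzzy differences-in-differences. Rev Econ Stud. 2018;85:999--1028.
\bibitem{allman} Allman ES, Matias C, Rhodes JA. Identifiability of parameters in latent structure models with many observed variables. Ann Stat. 2009;37:3099--132.
\bibitem{schick} Schick A. On asymptotically efficient estimation in semiparametric models. Ann Stat. 1986;14:1139--51.
\bibitem{levi} Levi-Civita T. Sulle funzioni che ammettono una formula d'addizione del tipo $f(x+y)=\sum X_i(x)Y_i(y)$. Atti Accad Naz Lincei Rend. 1913;22:181--3.
\bibitem{bkrw} Bickel PJ, Klaassen CAJ, Ritov Y, Wellner JA. Efficient and adaptive estimation for semiparametric models. Johns Hopkins University Press; 1993.
\bibitem{vw} van der Vaart AW, Wellner JA. Weak convergence and empirical processes. Springer; 1996.
\bibitem{tsybakov} Tsybakov AB. Introduction to nonparametric estimation. Springer; 2009.
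\bibitem{vdv} van der Vaart AW. Asymptotic statistics. Cambridge University Press; 1998.
\end{thebibliography}

\end{document}
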